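\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fr}{\operatorname{Fr}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{custom}{}

\title{Unirational surfaces and products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogomolov's dominance conjecture predicts that every projective surface is the
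image, under a morphism, of a surface which fibres smoothly over a curve. Since
blowing up destroys smoothness of a fibration, this is a problem even for
rational surfaces. We prove the conjecture for all unirational surfaces over the
algebraic closure of a finite field: each of them is the image of the square of
an abelian \'etale cover of one fixed curve of genus two. We also determine, over
any algebraically closed field, which blow-ups of abelian surfaces are images of
a product of curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

By a theorem of de Jong \cite{dJ}, every projective variety over an algebraically
closed field is the image of a smooth one. It is natural to ask how special the
smooth variety can be taken to be. Products of curves do not suffice, even if
rational maps are allowed. Serre \cite{GS} found a counterexample in 1964, and
Schoen \cite{Sch} later showed that a very general complex surface of degree at
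least five in $\PP^3$ is another one; see \cite{CG} for a recent account.

Bogomolov's conjecture, stated as Conjecture~1 in the paper \cite{BB} of Buonerba
and Bogomolov, replaces products by towers of smooth fibrations in curves. For
surfaces it can be phrased as follows.

\begin{df}
A \emph{smooth fibration} is a smooth projective surface $S$ with a smooth
morphism, with connected fibres, onto a curve. It is a \emph{Kodaira fibration}
if the fibres are not all isomorphic. A projective surface $X$ is \emph{covered}
by $S$ if there is a surjective morphism $S\to X$.
\end{df}

The conjecture says that every projective surface is covered by a smooth
fibration.

It is essential here that $S\to X$ be defined everywhere. A blow-up of a smooth
fibration acquires a singular fibre, so one cannot reduce to minimal models.
Indeed it is pointed out in \cite[\S 2]{BB} that the conjecture is open for
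surfaces of negative Kodaira dimension. The best result known to us in that
direction is \cite[Proposition 8, Corollary 9]{BB}: over a finite field, the
blow-up of the plane or of a Hirzebruch surface at \emph{distinct} points is
covered by a product of curves.

Our main result settles the case of arbitrary rational surfaces over $\Fbar$, and
more generally that of unirational ones.

\begin{custom}[Theorem A]
Every unirational projective surface over $\Fbar$ is covered by a product of two
smooth projective curves. In particular, Bogomolov's conjecture holds for these
surfaces.
\end{custom}

In characteristic $p$ this class contains many surfaces of general type, together
with all their blow-ups. The curves can be chosen from a single sequence which
does not depend on the surface (Theorem \ref{main}). One can also replace the
product by a Kodaira fibration (Corollary \ref{kodaira}).

The proof is short and has two steps. The first one is due to Buonerba and
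Bogomolov: the square of a curve of genus two covers its Jacobian blown up at one
point, and after pulling back by an isogeny one can blow up any finite set of
torsion points. We give a version of this argument which uses only \'etale
isogenies, so that $p$-torsion causes no difficulty.

This step cannot deal with infinitely near points, as the following
classification shows.

\begin{custom}[Theorem \ref{abelian}]
Let $X$ be a smooth projective surface birational to an abelian surface $A$, over
any algebraically closed field. Then $X$ is covered by a product of curves if and
only if it is the blow-up of $A$ at a finite set of distinct points whose
differences are torsion.
\end{custom}

The second step therefore removes the infinitely near points \emph{before} passing
to an abelian surface. For this we use quadratic transformations, in the manner
of Noether's resolution of plane curves.

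\begin{custom}[Proposition \ref{separate}]
Every smooth projective rational surface is the image, under a birational
morphism, of a blow-up of $\PP^2$ at distinct points.
\end{custom}

We do not settle the conjecture in general. Our argument does not apply to all
rational surfaces over other fields, nor to irrational ruled surfaces. In
section \ref{irregular} we show that products of curves are of no use in the two
simple cases below.

\begin{custom}[Question B]
Let $X$ be a non-minimal ruled surface over a curve of genus at least two, or an
abelian surface blown up at a point and then at a point of the exceptional curve.
Is $X$ covered by a Kodaira fibration?
\end{custom}

\section{General set-up.}

We work over an algebraically closed field $k$, which is arbitrary except in
section \ref{unirational}. Surfaces are integral and projective. A \emph{product
of curves} is a product of two smooth connected projective curves. A surface $X$
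is \emph{unirational} if there is a dominant rational map
$\PP^2\dashrightarrow X$, possibly inseparable. For a finite set $P$ of points of
a smooth surface $Z$, we write $\Bl_PZ$ for the blow-up of the reduced
subscheme $P$.

We use the following standard facts (see \cite[II.7 and V.5]{Har}).
\begin{enumerate}
\item A morphism $S\to Z$ lifts to $\Bl_PZ$ if the scheme-theoretic preimage of
$P$ is a Cartier divisor.
\item A rational map from a smooth surface to a projective variety becomes a
morphism after finitely many blow-ups of points.
\item A birational morphism $\eta:Y\to Z$ of smooth surfaces is a composition of
$\rho(Y)-\rho(Z)$ blow-ups of points, where $\rho$ is the Picard number. It
factors through the blow-up of any point at which $\eta^{-1}$ is not defined.
\end{enumerate}

\begin{df}
Let $\eta:Y\to Z$ be a birational morphism of smooth surfaces. We denote by
$P(\eta)\subset Z$ the finite set where $\eta^{-1}$ is not defined, and we call
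\[
\delta(\eta):=\rho(Y)-\rho(Z)-|P(\eta)|
\]
the \emph{defect} of $\eta$.
\end{df}

If $n_z$ is the number of irreducible curves in $\eta^{-1}(z)$, then
$\delta(\eta)=\sum_{z\in P(\eta)}(n_z-1)$. Hence $\delta(\eta)\geq0$, with
equality exactly when $\eta$ is the blow-up of $P(\eta)$.

We shall also need two facts on an abelian variety $A$.

\begin{rem}\label{rigid}
(i) Every morphism from a product of curves $B_1\times B_2$ to $A$ has the form
$(x,y)\mapsto u(x)-v(y)$, for morphisms $u:B_1\to A$ and $v:B_2\to A$. This is a
consequence of the rigidity lemma \cite[\S 4]{Mum}.

(ii) An irreducible curve $\Gamma\subset A$ which is invariant under infinitely
many translations is a translate of an elliptic subgroup. Indeed, the reduced
identity component $H$ of its stabilizer has positive dimension, and $\Gamma$
contains a coset of $H$.
\end{rem}

\section{The difference construction}

For a curve of genus two and multiplication by an integer, the next proposition
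is the argument of \cite[Example 7 and Proposition 8]{BB}.

\begin{prop}\label{difference}
Let $\alpha:A\to A'$ be an \'etale isogeny of abelian surfaces, with kernel $G$.
Let $\Gamma\subset A'$ be a smooth ample curve and put $C:=\alpha^{-1}(\Gamma)$.
Then $C$ is smooth and connected, and the difference map
\[
d:C\times C\to A,\qquad (x,y)\mapsto x-y,
\]
lifts to a surjective morphism $C\times C\to\Bl_TA$ for every subset
$T\subset G$.
\end{prop}

\begin{proof}
The curve $C$ is \'etale over $\Gamma$, hence smooth. It is an ample divisor,
hence connected. Moreover $C$ meets each of its translates, since $C^2>0$, and
this means that $d$ is surjective.

The kernel $G$ is reduced because $\alpha$ is \'etale. The subscheme $d^{-1}(G)$
is defined by the equation $\alpha(x)=\alpha(y)$ in $A'$. As $\Gamma\to A'$ is a
closed immersion, we get an equality of schemes
\[
d^{-1}(G)=C\times_{\Gamma}C .
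\]
The right hand side is the preimage of the diagonal under the \'etale map
$C\times C\to\Gamma\times\Gamma$, so it is a smooth divisor. Now $d^{-1}(T)$ is a
union of connected components of it, and thus a Cartier divisor. Therefore $d$
lifts to $\Bl_TA$. The lift is dominant and proper, hence surjective.
\end{proof}

To pass from abelian surfaces to the plane we use the following.

\begin{lem}\label{projection}
Let $A$ be an abelian surface and $P\subset\PP^2$ a finite set. There exist a
finite set $T\subset A$ and a separable surjective morphism
$\Bl_TA\to\Bl_P\PP^2$.
\end{lem}

\begin{proof}
Embed $A$ in some $\PP^N$. Project from a linear subspace of codimension three
which misses both $A$ and one of its tangent planes. The resulting morphism
$\pi:A\to\PP^2$ is finite, and it is \'etale at one point. Hence it is \'etale
over a dense open set $U\subset\PP^2$.

A general projective transformation carries $P$ into $U$. Composing $\pi$ with
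its inverse, we may assume that $\pi$ is \'etale over $P$. Then the scheme
$T:=\pi^{-1}(P)$ is finite and reduced. So the preimage of $P$ in $\Bl_TA$ is the
exceptional divisor, and $\Bl_TA\to\PP^2$ lifts to $\Bl_P\PP^2$.
\end{proof}

\section{Separating infinitely near points}

The blow-ups at distinct points are far from exhausting the rational surfaces.

\begin{ex}
For $n\geq3$ consider the smooth toric surface whose fan has the rays
\[
(1,0),\ (1,1),\ \dots,\ (1,n),\ (0,1),\ (-1,0),\ (0,-1).
\]
It has Picard number $n+2$. Its invariant curves have self-intersections
$-1,-2,\dots,-2,-1,-n,0,0$, and every negative curve is invariant. So it contains
only two $(-1)$-curves, whereas a blow-up of $\PP^2$ or of a Hirzebruch surface at
distinct points with this Picard number contains at least $n$ of them.
\end{ex}

We are however free to blow up further, and then to contract to the plane in a
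different way. The next lemma is Noether's classical device of a quadratic
transformation with one prescribed and two general base points (compare
\cite[\S 7.4]{Ful}).

\begin{lem}\label{quadratic}
Let $\eta:Y\to\PP^2$ be a birational morphism from a smooth surface, with
$\delta(\eta)>0$. Then there are a blow-up $Y'$ of $Y$ at two points and a
birational morphism $\eta':Y'\to\PP^2$ with $\delta(\eta')<\delta(\eta)$.
\end{lem}

\begin{proof}
Put $P:=P(\eta)$, and choose $z\in P$ such that $\eta^{-1}(z)$ contains at least
two curves. Let $Z_1:=\Bl_z\PP^2$, with exceptional curve $E$. Then $\eta$ factors
through a morphism $\eta_1:Y\to Z_1$. The set $Q:=P(\eta_1)$ consists of
$P\setminus\{z\}$ and of at least one point of $E$. Hence
\[
|Q|\geq|P| .
\]

The strict transforms in $Z_1$ of the lines through $z$ are pairwise disjoint.
Choose two such lines $L_1,L_2$ whose strict transforms miss $Q$. Choose a third
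line $L_3$ which misses $P$, and let $a_i:=L_i\cap L_3$ for $i=1,2$. The points
$z,a_1,a_2$ are not collinear, and $\eta$ is an isomorphism over neighbourhoods of
$a_1$ and $a_2$.

Let $Z$ and $Y'$ be the blow-ups of $Z_1$ and $Y$ at these two points. Then
$\eta_1$ induces a birational morphism $Y'\to Z$, whose inverse is undefined
exactly on $Q$. The strict transforms of $L_1,L_2,L_3$ in $Z$ are three disjoint
$(-1)$-curves, and they miss $Q$. Contracting them gives a morphism $Z\to\PP^2$,
which resolves the quadratic transformation centred at $z,a_1,a_2$.

Let $\eta'$ be the composition $Y'\to Z\to\PP^2$. The set $P(\eta')$ consists of
the images of the points of $Q$ and of the three contracted curves, and these
images are all distinct. Therefore
\[
\delta(\eta')=(\rho(Y)+2)-1-(|Q|+3)\leq\rho(Y)-2-|P|=\delta(\eta)-1 .\qedhere
\]
\end{proof}

\begin{prop}\label{separate}
For every smooth rational surface $Y$ there are a finite set $P\subset\PP^2$ and a
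birational morphism $\Bl_P\PP^2\to Y$.
\end{prop}

\begin{proof}
After blowing up $Y$ we may assume that it has a birational morphism to $\PP^2$.
Now apply Lemma \ref{quadratic} repeatedly, until the defect is zero.
\end{proof}

\begin{cor}\label{simple}
Every unirational surface $X$ is covered by $\Bl_P\PP^2$ for some finite set $P$.
If $X$ is rational, the covering can be taken to be birational.
\end{cor}

\begin{proof}
Take a dominant rational map $\PP^2\dashrightarrow X$, birational if $X$ is
rational. Resolve it to a morphism $Y\to X$ and apply Proposition \ref{separate}
to $Y$.
\end{proof}

\section{Coverings of unirational surfaces}\label{unirational}

In this section $k=\Fbar$. Fix any smooth curve $C$ of genus two and an
Abel--Jacobi embedding in its Jacobian $J$. Its image is a theta divisor, so it is
ample. Choose a finite field $\F_q$ over which these data are defined, and let
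$\Fr:J\to J$ be the corresponding Frobenius endomorphism.

For $n\geq1$ the Lang isogeny $\Fr^n-1$ (see \cite{Lang}) has differential $-1$.
It is therefore \'etale, and its kernel is $J(\F_{q^n})$. We put
\[
C_n:=(\Fr^n-1)^{-1}(C)\subset J .
\]
By Proposition \ref{difference} this is a connected \'etale cover of $C$, with
Galois group $J(\F_{q^n})$ acting by translations.

We can now prove Theorem A in a more precise form.

\begin{teo}\label{main}
Let $X$ be a unirational surface over $\Fbar$. There is an integer $n_0\geq1$ such
that, for every positive multiple $n$ of $n_0$, there is a surjective morphism
\[
C_n\times C_n\to X .
\]
If $X$ is rational, the morphism can be taken to be separable.
\end{teo}

\begin{proof}
Corollary \ref{simple} gives a finite set $P$ and a surjection
$\Bl_P\PP^2\to X$. Lemma \ref{projection} gives a finite set $T\subset J$ and a
separable surjection $\Bl_TJ\to\Bl_P\PP^2$.

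Since $k=\Fbar$, there is $n_0$ with $T\subset J(\F_{q^{n_0}})$. If $n_0$ divides
$n$, then $T$ lies in the kernel of $\Fr^n-1$. Proposition \ref{difference}
provides the first arrow in the chain of surjective morphisms
\[
C_n\times C_n\longrightarrow\Bl_TJ\longrightarrow\Bl_P\PP^2\longrightarrow X .
\]

The difference map is \'etale at $(x,y)$ whenever the tangent lines to $C_n$ at
$x$ and $y$, translated to the origin of $J$, are different. This holds for a
general pair, because the Gauss map of $C_n$ is the composition of $C_n\to C$
with the canonical map of $C$, which is not constant. So the first arrow is
separable. If $X$ is rational the last arrow can be taken birational, and then
the composition is separable.
\end{proof}

\begin{rem}
If $X$ is defined over a finite field, the covering is defined over a finite
extension of it. The hypothesis $k=\Fbar$ is needed only to place $T$ in the
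kernel of an isogeny.
\end{rem}

\begin{ex}
The Fermat surface $x^m+y^m+z^m+w^m=0$ is unirational if some power of $p$ is
congruent to $-1$ modulo $m$ (\cite{Shi}, \cite{SK}), and it is of general type
for $m\geq5$. The usual dominant map to it from a product of two Fermat curves has
base points. Theorem \ref{main} shows that this surface, and every blow-up of it,
is nevertheless covered by a product of curves. The theorem also applies to every
projective model of an integral surface $z^p=f(x,y)$, whose function field is
contained in $k(x^{1/p},y^{1/p})$.
\end{ex}

As observed in \cite[\S 3]{BB}, Kodaira's construction \cite{Kod} turns coverings
by products into coverings by Kodaira fibrations. We include a proof which is
valid in characteristic $p$. The way of extracting a root of the branch divisor
is the one used in the example of slope $8/3$ in \cite{CR}.

\begin{cor}\label{kodaira}
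Every unirational surface over $\Fbar$ is covered by a Kodaira fibration.
\end{cor}

\begin{proof}
Take $n$ as in Theorem \ref{main}, large enough that $J(\F_{q^n})\neq0$. Then
$D:=C_n$ has an automorphism $\sigma$ without fixed points. It suffices to cover
$D\times D$ by a Kodaira fibration.

Fix a prime $\ell\neq p$. Pull back multiplication by $\ell$ on $\Pic^0(D)$ along
the morphism $D\to\Pic^0(D)$, $x\mapsto\sO_D(x-\sigma x)$, and let $h:B\to D$ be a
connected component of the resulting \'etale cover. The graphs $\Gamma_1$ of $h$
and $\Gamma_2$ of $\sigma h$ are disjoint in $B\times D$.

By construction there is a line bundle $M$ on $B\times D$ such that $M^{\ell}$ and
$\sO(\Gamma_1-\Gamma_2)$ agree on each fibre $\{b\}\times D$. By the see-saw
principle
\[
\sO(\Gamma_1-\Gamma_2)\cong M^{\ell}\otimes pr_B^*N
\]
for a line bundle $N$ on $B$. The left hand side has degree zero on
$B\times\{x\}$, so $\ell$ divides $\deg N$. As $\Pic^0(B)$ is divisible, $N$ is an
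$\ell$-th power. Hence there is a rational function $\varphi$ whose divisor is
congruent to $\Gamma_1-\Gamma_2$ modulo $\ell$.

Let $S$ be the normalization of $B\times D$ in the field obtained by adjoining
$\varphi^{1/\ell}$. Locally $S$ is given by $w^\ell=t$, where $t$ is a unit or a
local equation of one of the graphs. So $S\to B$ is smooth. Its fibre over $b$ is
a cyclic cover of $D$ of degree $\ell$, totally ramified over $h(b)$ and
$\sigma h(b)$ and \'etale elsewhere. In particular it is connected.

A fixed curve $F$ of genus at least two has only finitely many Galois maps onto
$D$, because $\Aut(F)$ and $\Aut(D)$ are finite. Since the branch points move, the
fibres of $S\to B$ cannot all be isomorphic. Finally, $S\to B\times D\to D\times D$
is surjective.
\end{proof}

\section{Irregular surfaces}\label{irregular}

The field $k$ is again arbitrary. Theorem A says that over $\Fbar$ the property of
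being covered by a product holds for a whole birational class, if this class is
unirational. We now show that this fails for abelian surfaces and for ruled
surfaces over curves of genus at least two.

Recall that a birational map from a smooth surface to an abelian surface is always
a morphism.

\begin{teo}\label{abelian}
Let $\eta:X\to A$ be a birational morphism from a smooth surface to an abelian
surface. The following are equivalent:
\begin{enumerate}
\item $X$ is covered by a product of curves;
\item $\delta(\eta)=0$, and $a-a'$ is torsion for all $a,a'\in P(\eta)$.
\end{enumerate}
\end{teo}

\begin{proof}
Assume (2). After a translation, $P(\eta)$ lies in a finite subgroup $G$ of
$A(k)$. Regard $G$ as a reduced subgroup scheme, so that $A\to A/G$ is \'etale. By
Bertini's theorem $A/G$ contains a smooth ample curve. Proposition
\ref{difference} then shows that $X=\Bl_{P(\eta)}A$ is covered by a product.

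Conversely, let $f:B_1\times B_2\to X$ be surjective. By Remark \ref{rigid} we can
write $\eta f(x,y)=u(x)-v(y)$. Since $\eta f$ is surjective, the images
$\Gamma_1:=u(B_1)$ and $\Gamma_2:=v(B_2)$ are curves, and $\Gamma_1-\Gamma_2=A$.

Let $a\in P(\eta)$ and let $E$ be an irreducible curve in $\eta^{-1}(a)$. Choose
an irreducible curve $Z\subset B_1\times B_2$ with $f(Z)=E$. Along $Z$ we have
$u(x)=v(y)+a$. As $u$ and $v$ are not constant, $Z$ is not a fibre of either
projection. Thus it maps onto both factors, and
\[
\Gamma_1=\Gamma_2+a .
\]
If $a'$ is another point of $P(\eta)$, it follows that $\Gamma_2$ is invariant
under translation by $a-a'$. If $a-a'$ had infinite order, Remark \ref{rigid}
would show that $\Gamma_1$ and $\Gamma_2$ are translates of the same elliptic
subgroup. This contradicts $\Gamma_1-\Gamma_2=A$, so $a-a'$ is torsion.

It remains to prove that $E$ is the only curve over $a$. Let
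$\nu:\Gamma\to\Gamma_1$ be the normalization, and write $u=\nu u'$ and
$v+a=\nu v'$. Then $\eta f$ factors as
\[
B_1\times B_2\xrightarrow{\ u'\times v'\ }\Gamma\times\Gamma
\xrightarrow{\ e\ }A,\qquad e(s,t)=\nu(s)-\nu(t)+a .
\]
This gives inclusions of fields
$k(X)=k(A)\subset k(\Gamma\times\Gamma)\subset k(B_1\times B_2)$, which depend on
$a$ but not on $E$.

The set $e^{-1}(a)$ is the union of the diagonal $\Delta$ and finitely many
points. Since $u'\times v'$ is finite, it maps $Z$ onto $\Delta$. The local ring of
$B_1\times B_2$ along $Z$ therefore dominates both valuation rings $\sO_{X,E}$ and
$\sO_{\Gamma\times\Gamma,\Delta}$. A valuation ring is maximal for domination in
its field of fractions, so
\[
\sO_{X,E}=\sO_{B_1\times B_2,Z}\cap k(A)=\sO_{\Gamma\times\Gamma,\Delta}\cap k(A).
\]
The last ring does not depend on $E$, while different curves on $X$ have different
local rings. Hence $\eta^{-1}(a)$ contains only one curve, and $\delta(\eta)=0$.
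\end{proof}

\begin{prop}
Let $X$ be a smooth surface with a surjective morphism $g:X\to D$ onto a smooth
curve of genus at least two. If a fibre of $g$ contains a curve $E$ with $E^2<0$,
then $X$ is not covered by a product of curves. This applies in particular to all
non-minimal ruled surfaces over $D$.
\end{prop}

\begin{proof}
Suppose that $f:B_1\times B_2\to X$ is surjective. Embed $D$ in its Jacobian and
write $gf(x,y)=u(x)-v(y)$. If neither $u$ nor $v$ were constant, we would have
$D=u(B_1)-v(y)$ for every $y$. Then $D$ would be invariant under infinitely many
translations, and hence of genus one by Remark \ref{rigid}.

So $gf$ factors through one of the projections, and $f^*E$ is a sum of fibres of
that projection. This gives $0=(f^*E)^2=\deg(f)\,E^2$, a contradiction.
\end{proof}

\end{document}
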